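# On joining the shortest queue when only queue lengths are known

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive in a Poisson stream at $K$ identical parallel servers, and a dispatcher who sees only the current queue lengths sends each job to one of them. It has long been stated that joining the shortest queue minimizes the long-run average delay in this setting whenever the service times have a nondecreasing failure rate. We show that this is false at every load below one. For constant service times, every shortest-queue rule, however it breaks ties, has a mean waiting time at least of order $\log K$ times the optimum. We also construct a rule that uses only the current queue lengths and is within a constant factor of the optimum over all policies. It always leaves one server idle, and uses the position of that server to locate the jobs that are about to finish. The separation persists for nearly constant service times with a log-concave density.

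*AMS subject classifications.* Primary 60K25; secondary 90B22, 62L10.

*Keywords.* Load balancing, join the shortest queue, increasing failure rate, partial information.

## 1. Introduction

Consider $K$ identical servers, each with its own first-come-first-served queue. Jobs arrive according to a Poisson process and must be assigned at once and irrevocably. The dispatcher is told how many jobs are present at each server, and nothing else. In particular, it does not know how long the jobs in service have been there. We ask whether the long-run average waiting time is minimized by always choosing a shortest queue.

For exponential service times the answer is yes, by Winston [9]. Weber [7] treated service times with nondecreasing failure rate (IFR). Koole, Sparaggis and Towsley [3] later proved strong optimality properties for two queues with log-concave service densities, and showed that these do not extend to all IFR laws. In [3] and [7], the dispatcher may use the elapsed service times to rank queues of equal length. See [6] for a survey of the subsequent work on load balancing.

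The model with queue lengths only is that of Whitt [8]. He showed that shortest-queue routing is suboptimal for some service distributions. He also recorded it as known that, in this model, it minimizes the long-run average delay for IFR service. We know of no proof of this statement, and no earlier counterexample. It does not follow from optimality results that use elapsed times, since a dispatcher without those times might profit from arranging the queue lengths so that they reveal them.

In this paper we show that this does happen. Take unit service times, fix the load $\rho<1$, and let $p_K$ be the probability of exactly $K$ arrivals in one unit of time. Then:

- the optimal mean waiting time over all policies is of order $p_K/K$;
- this order is attained by a rule that uses only the current queue lengths;
- every shortest-queue rule has mean waiting time at least of order $p_K\log K/K$.

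The logarithm comes from a change detection problem. A shortest-queue rule fills every server before it lets a job wait. Once every server holds one job, the state carries no information about which job is oldest. The rule could anticipate this by starting a designated server just as a surge of arrivals begins. But it can start that server only about once per unit of time, and with so few false alarms the surge cannot be recognized in fewer than order $\log K$ arrivals. We prove this by a change of measure of the kind used by Lai [4] to bound detection delays.

The rule that does better is built on round robin, which is the natural policy for constant service times. Round robin needs a stored pointer, and the cost of such memory in load balancing has been studied by Gamarnik, Tsitsiklis and Zubeldia [2]. Our rule reads the pointer from the pattern of idle servers, and protects it by never filling the last of them.

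Section 2 gives the model and a bound valid for all policies. Section 3 proves the lower bound for shortest-queue rules, and Section 4 constructs and analyzes the better rule. Section 5 treats random service times and states the conclusion. Two estimates are proved in the appendices.

## 2. Problem description

Fix $\rho\in(0,1)$. Jobs arrive at the points $t_1<t_2<\cdots$ of a Poisson process $N$ on $(0,\infty)$ with rate $\lambda=\rho K$. We write $N(s,t]$ for the number of arrivals in $(s,t]$, and similarly for other intervals. The system starts empty. Put
$$p_K:=e^{-\lambda}\lambda^K/K! .$$
Service times are i.i.d., independent of $N$, and take values in $[1-\varepsilon,1]$, where
$$0\le\varepsilon\le K^{-4}p_K. \tag{2.1}$$
The case $\varepsilon=0$ is constant service.

The length $n_i$ of queue $i$ includes the job in service. A *queue-length rule* assigns to each vector $(n_1,\dots,n_K)$ a probability distribution on the servers. Each arriving job is routed by a fresh draw from the distribution assigned to the vector it finds. A *shortest-queue rule* is a queue-length rule that only selects servers with minimal $n_i$. Its tie-breaking may depend on the whole vector and on the server labels.

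Let $W_j$ be the time job $j$ waits before its service starts, and define
$$w_T:=\frac1{\lambda T}\,\mathbb E\sum_{t_j\le T}W_j,\qquad \underline w:=\liminf_{T\to\infty}w_T,\qquad \overline w:=\limsup_{T\to\infty}w_T .$$

Let $q(t)$ be the number of waiting jobs and $Z(t)$ the total number of jobs at time $t$. Every job in service at time $t-1$ has left by time $t$. Hence
$$\int_0^Tq(t)\,dt\le\sum_{t_j\le T}W_j,\qquad Z(t)\le q(t-1)+N(t-1,t]. \tag{2.2}$$

Throughout, $c$ and $C$ are positive constants that depend only on $\rho$ and may change from line to line. The number $K$ is sufficiently large in terms of $\rho$, and $o(1)$ refers to $K\to\infty$, uniformly over rules.

We use two standard tools. The first is the Mecke formula [5, Chapter 4]: the expected sum of a nonnegative functional over the points of a Poisson process is the integral, against the intensity, of its expectation with one point added. The second is Chernoff's bounds. If $Y$ is a sum of independent Poisson and Bernoulli variables with mean $\mu\le\mu'$, and $0<x\le1$, then
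$$\mathbb P\{Y\ge(1+x)\mu'\}\le e^{-x^2\mu'/3},\qquad \mathbb P\{Y\le(1-x)\mu\}\le e^{-x^2\mu/2}.$$
In particular, $p_K\le\mathbb P\{N(0,1]\ge K\}\le e^{-cK}$.

**Remark 2.1.** For constant service, every dispatching policy satisfies $\underline w\ge p_K/(K+1)$, whatever information it uses.

*Proof.* All arrivals in $(t-1,t]$ are present at time $t$, and at most $K$ of them are in service. So for $t\ge1$,
$$\mathbb Eq(t)\ge\mathbb P\{N(t-1,t]=K+1\}=\frac{\lambda p_K}{K+1}.$$
Now apply (2.2). ∎

## 3. Shortest-queue rules

Fix a shortest-queue rule. We use only two of its properties:

- it selects an idle server whenever there is one;
- in the state $\mathbf 1=(1,\dots,1)$, it selects server $i$ with a fixed probability $\pi_i$.

Let $W(t)$ be the waiting time of a job inserted at time $t$. By the Mecke formula, $w_T=T^{-1}\int_0^T\mathbb EW(t)\,dt$.

The lower bounds below are trivial if $\underline w>p_K$, so assume $\underline w\le p_K$. Fix a sequence $T\to\infty$ along which $w_T\to\underline w$. Write $\langle f\rangle$ for the upper limit of $T^{-1}\int_3^Tf(t)\,dt$ along this sequence. Put
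$$A_t:=\{N(t-1,t]=K\},\qquad b:=\frac{1-\rho}{1+\rho}.$$

**Lemma 3.1.** *For $t\ge3$ there are events $E_t\subset A_t$ with*
$$\big\langle 1-\mathbb P(E_t\mid A_t)\big\rangle\le1-b+o(1)$$
*and the following property. On $E_t$, the state at time $t$ is $\mathbf 1$, and the services started in $(t-1,t]$ are exactly those of the $K$ arrivals in that interval, each started on arrival.*

*Proof.* Define
$$D_t:=\{q(t-2)=0,\text{ and no job arriving in }(t-2,t-1]\text{ waits}\}.$$
A job waits only if it finds at least $K$ jobs. By (2.2) and the Mecke formula,
$$\langle\mathbb P(D_t^c)\rangle\le\lambda p_K+\lambda\big(\lambda p_K+\mathbb P\{N(0,1]\ge K\}\big)=o(1).$$
The event $D_t$ is independent of $A_t$. Next, let
$$B_t:=\{N(s-1,t-1]\le N(s,t]\ \text{ for all }s\in(t-1,t]\}.$$

Condition on $A_t$ and on $N(t-2,t-1]=n$. Measure the arrivals in each of the two unit intervals backward from its right end. They form two independent uniform samples, of sizes $K$ and $n$.

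The ballot theorem [1, Section III.1] says that, for $n\le K$, the first sample leads throughout their merged order with probability $(K-n)/(K+n)$. In that case $B_t$ occurs. The expression is convex in $n$ and negative for $n>K$. Jensen's inequality therefore gives $\mathbb P(B_t\mid A_t)\ge b$.

Set
$$E_t:=A_t\cap B_t\cap D_t\cap\{N(t-1,t-1+\varepsilon]=0\}.$$
Given $A_t$, the last event fails with probability at most $K\varepsilon=o(1)$. This proves the probability bound.

On $E_t$, a job arriving at $s\in(t-1,t]$ finds at most
$$N(s-1,t-1]+N(t-1,s)\le N(s,t]+N(t-1,s)=K-1$$
jobs. So it is sent to an idle server. All $K$ such jobs are still present at time $t$, and all earlier jobs have left. ∎

For $0<\ell<1$, let $H_{i,t}$ be the event that server $i$ starts a service in $(t-1,t-1+\ell]$. On $E_t\setminus H_{i,t}$, the job at server $i$ has remaining service time at least $\ell-\varepsilon$ at time $t$. Hence, for $\ell>\varepsilon$,
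$$\mathbb EW(t)\ge(\ell-\varepsilon)\,p_K\Big[\mathbb P(E_t\mid A_t)-\sum_i\pi_i\,\mathbb P(H_{i,t}\cap E_t\mid A_t)\Big]. \tag{3.1}$$

**Lemma 3.2.** *Let $\beta:=\rho+(4/b)\log(1/\rho)$. For every server $i$,*
$$\big\langle\mathbb P(H_{i,t}\mid A_t)\big\rangle\le\frac b4+2\ell\,e^{\beta K\ell}.$$

*Proof.* Let $\mathcal G$ be generated by the arrivals up to time $t-1+\ell$, together with the service times and the routing randomization. Then $H_{i,t}\in\mathcal G$. Put $M:=N(t-1,t-1+\ell]$. For $M\le K$,
$$\frac{\mathbb P(A_t\mid\mathcal G)}{p_K}=e^{\lambda\ell}(1-\ell)^{K-M}\frac{K!}{(K-M)!\,\lambda^M}\le e^{\lambda\ell}\rho^{-M},$$
and the left side vanishes for $M>K$.

Given $A_t$, the variable $M$ has mean $K\ell$. It therefore exceeds $4K\ell/b$ with conditional probability at most $b/4$. It follows that
$$\mathbb P(H_{i,t}\mid A_t)\le b/4+e^{\beta K\ell}\,\mathbb P(H_{i,t}).$$
Successive starts at server $i$ are at least $1-\varepsilon$ apart, so $\langle\mathbb P(H_{i,t})\rangle\le\ell/(1-\varepsilon)\le2\ell$. ∎

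**Proposition 3.1.** *Every shortest-queue rule satisfies*
$$\underline w\ge c\,p_K\,\frac{\log K}{K}.$$
*If ties are broken uniformly at random, then $\underline w\ge c\,p_K$.*

*Proof.* Take $\ell=\log K/(2\beta K)$. Then $\ell e^{\beta K\ell}=\ell\sqrt K=o(1)$. Averaging (3.1) over $t$ and applying both lemmas gives
$$\underline w\ge(\ell-\varepsilon)\,p_K\,\big(3b/4-o(1)\big).$$
By (2.1), this proves the first claim.

Now let $\pi_i=1/K$. On $E_t$, exactly $N(t-1,t-1+\ell]$ of the events $H_{i,t}$ occur. The sum in (3.1) is therefore at most $\ell$. Taking $\ell=b/2$ proves the second claim. ∎

## 4. A rule that keeps a server idle

In this section service is constant, except where stated otherwise.

### 4.1. The rule

Let $R$ be the largest even integer not exceeding $(1-\rho)K/4$. By Chernoff's bound, there is $a=a(\rho)>0$ such that, for large $K$,
$$\lambda\,\mathbb P\{N(0,1]\ge K-R\}\le e^{-4aK}. \tag{4.1}$$
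Put $\delta:=\min\{(1-\rho)/80,\ a/2\}$.

Arrange $R$ of the servers in a *ring*, with labels $0,\dots,R-1$ taken modulo $R$. The other $K-R$ servers form the *pool*. An idle ring server is *available* unless it is the only idle ring server with an even label.

Each arriving job is *marked* with probability $\delta$, independently of everything else. It is then routed by the first applicable step below.

1. If the pool has an idle server, and either the job is unmarked or the ring has at most two idle servers, send the job to the first idle pool server.
2. If some ring server is available, take a longest cyclic run of busy ring servers, breaking ties by label. Send the job to the first available server after that run. If the ring is empty, use server $0$.
3. Otherwise the ring has exactly one idle server $m$, and $m$ is even. Send the job to an odd ring server with the fewest jobs. Among these, take the first in the order $m+3,m+5,\dots,m+1$.

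The last idle even server is never filled, so one of the steps always applies. This is a queue-length rule, since the mark is a fresh coin toss. We call it the *marker rule*.

**Remark 4.1.** Pool servers and even ring servers never hold more than one job. A job waits only in step 3. In that case the pool is full, and the job finds at least $K-1$ jobs in the system.

### 4.2. Episodes

Suppose that the ring is empty at some time. Call the next arrival that finds the pool full and exactly two idle ring servers *critical*. The period from a critical arrival until the ring is next empty is an *episode*. The search for the next critical arrival begins when the episode ends.

**Lemma 4.1.** *No job waits outside the episodes. Just before a critical arrival at time $\tau$:*

- *the busy ring servers form an arc, along which the starting times increase;*
- *the jobs in the system are exactly the arrivals in $(\tau-1,\tau)$, and each started on arrival.*

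*In particular, $N(\tau-1,\tau)=K-2$.*

*Proof.* Before the critical arrival, a job enters the ring only when at least three ring servers are idle. So no job waits.

Suppose that the busy ring servers form an arc ordered by starting time. The server just after the arc is available: if it is even, the idle server two places further on is even too. Step 2 therefore extends the arc at its young end, while departures shorten it at its old end. The claims follow by induction. ∎

Move the time origin to a critical arrival. Call the $K-2$ jobs already present *old*. Let $d_1<\dots<d_{K-2}$ be their departure times, and let $r_1<\dots<r_{R-2}$ be the departure times of the old jobs in the ring. Number the new jobs $1,2,\dots$, with arrival times $0=\theta_1<\theta_2<\cdots$ and waiting times $W_1,W_2,\dots$.

**Lemma 4.2.** *We have $W_1=0$. For $2\le n<K$, job $n$ waits only if $\theta_n<d_{n-1}$, and $W_n\le n$. If also $n\le R/8$, then $W_n\le r_{3n}$.*

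*Proof.* Job 1 finds $K-2$ jobs. If $\theta_n\ge d_{n-1}$, then job $n$ finds at most $K-2$ jobs. By Remark 4.1, neither waits. Also, job $n$ has at most one old job and $n-1$ new jobs ahead of it, so $W_n\le n$.

Now suppose that $n\le R/8$ and that job $n$ waits. Then $\theta_n<d_{n-1}\le r_{n-1}$.

Give the ring servers consecutive *positions* $-1,0,1,\dots,R-2$. Choose these so that position $k\ge1$ holds the old job that leaves at $r_k$, and positions $-1,0$ are initially idle. The words even and odd still refer to labels, which alternate along the positions. For $0\le s\le\theta_n$, put
$$\gamma(s):=\#\{k:r_k\le s\}\le n-2.$$
Let $m(s)\in\{\gamma(s)-1,\gamma(s)\}$ be the highest position not exceeding $\gamma(s)$ that carries an even server.

We claim that the server at position $m(s)$ is idle at time $s$. It is idle when it first takes on this role, because even servers have no waiting jobs.

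All positions above $\gamma(s)$ are busy, and they make up more than half of the ring. They therefore lie in the longest busy run, and step 2 chooses the lowest available position. Since $m(s)$ is the highest idle even position, it could be chosen only if no other even server were idle. But then it is not available. This proves the claim.

So job $n$ reaches step 3 with the idle server at position $m=m(\theta_n)$. Consider the $n$ odd servers at positions
$$m+3,\ m+5,\ \dots,\ m+2n+1.$$
These positions exceed $\gamma(\theta_n)$ and are at most $3n-1$. Each of these servers still holds its old job, and at most $n-1$ of them have received a new one. Step 3 thus selects one that holds only its old job, and $W_n\le r_{3n}$. ∎

We next bound the $r_k$ in terms of the arrivals and marks alone. Let $e_k$ be the departure time of the $k$th marked old job, with $e_k:=1$ if there are fewer than $k$. Let $G$ be the event that both of the following hold:

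- there are fewer than $R/4$ marked arrivals in $(-2,0)$;
- $N(u-1,u)<K-R$ for every $u\in(-2,-\tfrac12]$.

On $G$, no arrival in $(-2,-\frac12]$ finds the pool full. So only marked jobs enter the ring during that interval.

A busy even server holds a job that arrived within the preceding unit of time. Hence, throughout $(-1,-\frac12]$, fewer than $R/4$ of the $R/2$ even servers are busy. Every marked job arriving in that interval therefore enters the ring.

It follows that $r_k\le e_k$ on $G\cap\{e_k\le\frac12\}$. In all cases, then, $r_k\le2e_k+1_{G^c}$. Lemma 4.2 now gives $\sum_{n<K}W_n\le\Psi$, where
$$\Psi:=\sum_{2\le n\le R/8}(2e_{3n}+1_{G^c})\,1_{\{\theta_n<d_{n-1}\}}+\sum_{R/8<n<K}n\,1_{\{\theta_n<d_{n-1}\}}. \tag{4.2}$$

Each departure time in (4.2) is an arrival time plus one. So $\Psi$ is a functional of the marked arrival process on $(-3,\infty)$. Let $\mathbb P^0$ be the law of a marked Poisson process on $\mathbb R$, conditioned on $N(-1,0)=K-2$, with a point added at $0$.

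**Lemma 4.3.** *We have $\mathbb E^0\Psi\le C/K$.*

The remainder of an episode is controlled by the next lemma, which allows random service times.

**Lemma 4.4.** *Suppose that all service times are at most $1$, and that at time $0$ every ring server holds at most $K$ jobs. Let $\kappa$ be the first time from $0$ onward at which the ring is empty. Call a job late if at least $K-2$ arrivals in $(0,\infty)$ precede it. Then the expected total waiting time of the late jobs arriving before $\kappa$ is at most $1/K$, uniformly in the history up to time $0$.*

These lemmas are proved in Appendices A and B.

**Proposition 4.1.** *For constant service, the marker rule satisfies $\overline w\le C\,p_K/K$.*

*Proof.* By Lemma 4.1, all waiting occurs in episodes. Every episode starts at an arrival $\tau$ with $N(\tau-1,\tau)=K-2$, an event of probability
$$p':=p_K\,\frac{K(K-1)}{\lambda^2}\le\rho^{-2}p_K .$$

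Consider the episodes that start in $(3,T]$. By (4.2) and the Mecke formula, their jobs numbered below $K$ have expected total waiting time at most $\lambda Tp'\,\mathbb E^0\Psi$.

Their remaining jobs are late in the sense of Lemma 4.4. The expected number of these episodes is at most $\lambda Tp'$, so the late jobs contribute at most $\lambda Tp'/K$.

Episodes starting before time $3$ contribute an amount bounded independently of $T$. Divide by $\lambda T$ and apply Lemma 4.3. ∎

## 5. Random service times

Proposition 3.1 was proved for every service law allowed by (2.1). We now extend the upper bound.

**Proposition 5.1.** *The bound $\overline w\le C\,p_K/K$ for the marker rule holds for every service law allowed by (2.1).*

*Proof.* Call an arrival at time $s$ *singular* if another arrival lies in $[s-1,s-1+\varepsilon]$. Singular arrivals occur at mean rate at most $\lambda^2\varepsilon$. At a nonsingular arrival, a job that started on arrival is present exactly when it arrived less than one unit of time earlier.

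Now let an episode start at the first arrival, since the ring was last empty, that is either critical or singular. Before that arrival, every routing decision is the same as for constant service. So Lemma 4.1 holds at the nonsingular critical arrivals.

After such an arrival, define $d_k$, $r_k$ and $e_k$ as arrival times plus one. Actual departures of old jobs occur no later than these times. At a nonsingular arrival in $[0,1)$, an old job is present exactly when its nominal departure time has not passed, and no new job has left. Lemma 4.2 and the bound (4.2) therefore apply to the jobs numbered below $K$ that precede the first singular arrival. Lemma 4.4 applies without change. These contributions total at most $Cp_K/K$ per job, as in Proposition 4.1.

It remains to account for a singular arrival that starts an episode, or that is among the first $K-1$ jobs of one. Just after such an arrival, every ring server holds at most $K$ jobs. This job and the next $K-2$ jobs each wait at most $2K$. By Lemma 4.4, the expected total waiting time from this arrival to the end of the episode is at most $3K^2$. The additional contribution to $\overline w$ is therefore at most
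$$3K^2\lambda\varepsilon\le3p_K/K.$$
∎

Combining Remark 2.1 with Propositions 3.1, 4.1 and 5.1 gives the main result.

**Theorem 5.1.** *For every $\rho\in(0,1)$ there are $c,C>0$ and $K_0$ such that the following hold for all $K\ge K_0$.*

1. *For every service law allowed by (2.1), and every shortest-queue rule,*
$$\underline w(\text{shortest-queue rule})\ \ge\ c\,\log K\cdot\overline w(\text{marker rule}).$$
*For uniform tie-breaking, $\log K$ can be replaced by $K$.*
2. *For constant service, the marker rule is within a factor $C$ of the optimum over all dispatching policies.*

*In particular, take service times uniform on $[1-\varepsilon,1]$ with $\varepsilon=K^{-4}p_K$. This law has a log-concave density and an increasing failure rate. For $K$ large, no shortest-queue rule minimizes the long-run average delay among queue-length rules.*

**Remark 5.1.** Proposition 3.1 used only the two properties listed at the start of Section 3. It therefore also covers dispatchers with unlimited memory and information, provided that they always use an idle server when there is one and choose from a fixed distribution in the state $\mathbf 1$.

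**Remark 5.2.** The theorem compares waiting times that are exponentially small in $K$, and we have not tried to make $K_0$ small. We do not claim that the best shortest-queue rule attains the order $p_K\log K/K$. The marker rule also uses the server labels. Whether shortest-queue routing is optimal for IFR service among rules invariant under relabelling is not decided here.

## Appendix A. Proof of Lemma 4.3

Under $\mathbb P^0$, the $d_k$ are the order statistics of $K-2$ independent uniform variables on $(0,1)$. The marks are independent, and the arrivals outside $(-1,0]$ are Poisson. We need three estimates.

*The probability of waiting.* Put $k=n-1$, $\alpha=(1+1/\rho)/2$ and $x=\alpha k/K$. Note that $\alpha>1$ and $\rho\alpha<1$.

The event $\{\theta_n\le x\}$ requires a Poisson variable of mean $\rho\alpha k$ to be at least $k$. The event $\{d_k>x\}$ is empty if $x\ge1$. Otherwise it requires a binomial variable, of mean $\alpha k(K-2)/K\ge(1+\alpha)k/2$, to be less than $k$. Chernoff's bounds give
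$$\mathbb P^0\{\theta_n<d_{n-1}\}\le2e^{-cn},\qquad 2\le n<K. \tag{A.1}$$

*The marked departures.* For $x<1$, the event $\{e_k>x\}$ says that a binomial variable with parameters $K-2$ and $\delta x$ is less than $k$. Its probability is at most $e^{-(K-2)\delta x/8}$ once $(K-2)\delta x\ge2k$. Integrating this tail bound gives
$$\mathbb E^0e_k^2\le Ck^2/K^2. \tag{A.2}$$

*The event $G$.* For large $K$ we have $R\ge(1-\rho)K/5$. The number of marked arrivals in $(-2,0)$ has mean at most $2\delta K\le R/8$. So it reaches $R/4$ with probability at most $e^{-cK}$.

Next put $\eta=(1-\rho)/8$. Every interval $(u-1,u)$ with $u\in(-2,-\frac12]$ lies in one of the intervals
$$(v-1-\eta,\ v),\qquad v=-\tfrac12-j\eta,\quad 0\le j\le2/\eta .$$
Each of these overlaps $(-1,0)$ in length at most $\frac12$. Its mean number of arrivals is therefore at most
$$\rho K(1+\eta)+\tfrac12(1-\rho)K\le K-\tfrac38(1-\rho)K .$$
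On the other hand, $K-R\ge K-\frac14(1-\rho)K$. Chernoff's bound and a union bound give
$$\mathbb P^0(G^c)\le Ce^{-cK}. \tag{A.3}$$

Apply the Cauchy–Schwarz inequality to the first sum in (4.2), and use (A.1)–(A.3). We obtain
$$\mathbb E^0\Psi\le C\sum_{n\ge2}\Big(\frac nK+e^{-cK}\Big)e^{-cn}+2\sum_{n>R/8}ne^{-cn}\le\frac CK .$$
∎

## Appendix B. Proof of Lemma 4.4

Call an arrival at $s>0$ *crowded* if at least $K-R$ arrivals lie in $(\max\{s-1,0\},s)$. If a late job finds the pool full, its $K-R$ most recent predecessors arrived within the preceding unit of time and after time $0$. So that job is crowded. It follows that a late job waits only if it is crowded, and enters the ring only if it is crowded or marked.

Let $X_i$ be the number of crowded arrivals in $(i-1,i]$. Let $U_i$ be the indicator that this interval contains no marked arrival. The $U_i$ are independent. The $X_i$ with odd $i$ are independent, as are those with even $i$. By (4.1) and the choice of $\delta$,
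$$\mathbb P\{X_i>0\}\le e^{-4aK},\qquad u:=\mathbb P\{U_i=1\}=e^{-\delta\lambda}\ge e^{-aK/2}. \tag{B.1}$$

Let $h(s)$ be the largest queue length in the ring, so that $h(0)\le K$. Before $\kappa$, it increases only when a job has to wait. Its total increase up to a time $k<\kappa$ is therefore at most $K+\sum_{i\le k}X_i$.

Suppose that $U_i=1$, that $X_i=0$, and that all arrivals in $(i-1,i]$ are late. Then the ring receives no job in this interval, and $h$ falls by at least one. At most $K$ intervals contain a job that is not late. Consequently,
$$\kappa>k\quad\Longrightarrow\quad\sum_{i\le k}U_i\le3K+2\sum_{i\le k}X_i. \tag{B.2}$$

For large $K$,
$$\mathbb Ee^{-3U_i/K}=1-u(1-e^{-3/K})\le e^{-2u/K}.$$
By (B.1) and the Cauchy–Schwarz inequality,
$$\mathbb Ee^{6X_i/K}\le1+\big(\mathbb Ee^{12N(0,1]/K}\big)^{1/2}e^{-2aK}\le e^{u/K}.$$

Exponentiate (B.2) with parameter $1/K$. Apply Hölder's inequality to the three factors formed by the $U_i$, the odd-indexed $X_i$ and the even-indexed $X_i$. This gives
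$$\mathbb P\{\kappa>k\}\le e^3\,\mathbb E\exp\Big(\frac1K\sum_{i\le k}(2X_i-U_i)\Big)\le e^{3-uk/(3K)}. \tag{B.3}$$

A job arriving in $(k-1,k]$ waits at most $K+N(0,k]$. The expectation to be bounded is therefore at most
$$\sum_{k\ge1}\mathbb E\Big[(K+N(0,k])^2\,1_{\{X_k>0\}}\,1_{\{\kappa>k-1\}}\Big].$$
Use Hölder's inequality with exponents $4,2,4$, together with (B.1) and (B.3). The sum is at most
$$CK^2e^{-2aK}\sum_{k\ge1}k^2e^{-u(k-1)/(12K)}\le CK^2e^{-2aK}(K/u)^3\le CK^5e^{-aK/2}.$$
This is less than $1/K$ for large $K$. ∎
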